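\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\fin}{\hspace{5mm}$\square$}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\bigskip}
\newcommand{\st}[2]{\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\em #1.}}

\title{\large A DICHOTOMY FOR FINITE TYPE INVARIANTS\\ AND LOCAL MOVES ON SPATIAL GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\begin{quote}
\begin{center}A{\sc bstract}\end{center}
Taniyama and Yasuhara proved that, within an $A_{k-1}$-equivalence class of
spatial graphs, the finite type invariants of order $(1;k)$ determine
$A_k$-equivalence. We show that for a circle, the $\theta$-graph or a
3-connected graph they determine exactly $A_{2k-2}$-equivalence, and that those
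of order $(2;k)$ determine exactly $A_{3k-3}$-equivalence. For every other graph
without free vertices and every $k\geq6$, the invariants of order $(n;k)$ fail
to determine $A_{k+1}$-equivalence, however large $n$ is. If the graph is a pair
of circles, $k+1$ is replaced by $k+4$.
\end{quote}}

\head{Introduction}

Habiro \cite{H} and Goussarov \cite{G} proved that two knots are related by
$C_k$-moves exactly when their Vassiliev invariants of order less than $k$ agree.
This fails for links. Taniyama and Yasuhara \cite{TY} found a substitute that
holds for every finite graph. They introduced $A_k$-moves and invariants of order
$(n;k)$, which live on one $A_{k-1}$-equivalence class and behave like
polynomials of degree $n$ under $A_{k-1}$-moves. Their main theorem says that the
invariants of order $(1;k)$ determine the $A_k$-equivalence class.

These invariants are unchanged by $A_{2k-2}$-moves, so the best possible
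conclusion lies between $A_k$ and $A_{2k-2}$. The upper end is known to be
attained for knots \cite{TY2}, and for $\theta$-curves that are
$C_{k-1}$-equivalent to the trivial one \cite[Theorem 1.7]{Y}. We show that it is
attained on every class of embeddings of every 3-connected graph, for instance of
$K_r$ with $r\geq4$ (Theorem 1.1). For $k\geq 6$ there are no further such graphs,
and in fact no fixed order $(n;k)$ reaches beyond $A_k$ for the others (Theorem
1.2). The one exception is a pair of circles, for which we bound the gain by
three.

Following Habegger and Lin \cite{HL} (see also \cite{HMe}), we regard a spatial
graph as an orbit of string links. The main step, in Section 3, is to choose a
point of each orbit in a way that respects finite type invariants. For planar
prime trivalent graphs, the canonical disk/band surfaces of \cite{SSY},
\cite[Section 3]{Y} make such a choice by means of linking numbers. Vertices of
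higher degree require Milnor invariants of all lengths. String links themselves
are treated in Section 2 through dimension subgroups, as in Massuyeau's work
\cite{Ma}. The negative results are proved in Section 4.

We do not prove that order $(n;k)$ corresponds exactly to $A_{(n+1)(k-1)}$ for
all $n$. In Section 5 we show that, for 3-connected graphs and $k=2$, this
statement is equivalent to the Goussarov--Habiro conjecture for string links.

\head{1. $A_k$-Moves and the Main Theorems}

We work in the PL category. Graphs are finite, nonempty and have no {\em free
vertices}, that is, vertices of degree at most one. Such vertices can be
retracted without affecting any of the notions below.

We recall the definitions of \cite{TY}. An $A_1$-move is a crossing change. For
each $A_k$-move $(T,S)$ in the ball $B^3$, choose a {\em trivialization} of $T$:
disjoint disks $D_i$, each bounded by a component of $T$ and an arc in
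$\partial B^3$. Cut a small circle in $\partial B^3$ around that arc into two
halves, and push their interiors into $B^3$ to obtain arcs $\alpha_i,\beta_i$.
The moves $(S\cup\alpha_i,S\cup\beta_i)$ are the $A_{k+1}$-moves. Applying an
$A_k$-move amounts to a band sum with a {\em link of type $k$}. We write
$f\sim_kg$ if the embeddings $f,g:G\to S^3$ are related by $A_k$-moves and
ambient isotopy.

Let $k\geq2$. An invariant on an $A_{k-1}$-equivalence class, with values in an
abelian group, has {\em order $(n;k)$} if, for every band sum with $n+1$ links of
type $k-1$, its alternating sum over the $2^{n+1}$ partial band sums is zero.
Order $(n;2)$ means Vassiliev order at most $n$.

Call a graph {\em tight} if it is homeomorphic to a circle, to the
$\theta$-graph, or to a simple 3-connected graph. We prove the first theorem in
Section 3 and the second in Section 4.

\st{Theorem 1.1}{Let $G$ be tight, let $k\geq2$, and let $f,g:G\to S^3$ be
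$A_{k-1}$-equivalent embeddings.

$(1)$ For $n=1,2$, we have $f\sim_{(n+1)(k-1)}g$ if and only if
$\varphi(f)=\varphi(g)$ for every invariant $\varphi$ of order $(n;k)$.

$(2)$ For each $K\geq k$ there is an $n$, depending only on $G$, $k$ and $K$,
such that $f\sim_Kg$ if and only if $\varphi(f)=\varphi(g)$ for every
$A_K$-equivalence invariant $\varphi$ of order $(n;k)$.}

The index in (1) cannot be raised. To see this, tie into an edge a knot that is
$C_j$-trivial but not $C_{j+1}$-trivial, where $j=(n+1)(k-1)$.

\st{Theorem 1.2}{Suppose that $G$ is not tight, and let $k\geq6$ and $n\geq1$.
Then there are $A_{k-1}$-equivalent embeddings $f,g:G\to S^3$ on which all
invariants of order $(n;k)$ agree, and such that $f\not\sim_{k+4}g$. Unless $G$
is a disjoint union of two circles, they can be chosen with
$f\not\sim_{k+1}g$.}

A Vassiliev invariant of order $n$ restricts to an invariant of order $(n;k)$ on
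each class \cite[Proposition 1.3]{TY}. Hence we have the following.

\st{Corollary 1.3}{For any $k\geq6$, the following conditions on $G$ are
equivalent.

$(\mathrm i)$ $G$ is tight.

$(\mathrm{ii})$ On every $A_{k-1}$-equivalence class, the invariants of order
$(1;k)$ determine $A_{2k-2}$-equivalence.

$(\mathrm{iii})$ For every $K$ there is an $n$ such that embeddings of $G$ with
the same Vassiliev invariants of order $\leq n$ are $A_K$-equivalent.\fin}

Habiro's $C_k$-moves are the $A_k$-moves for one particular choice of
trivializations \cite[Section 1]{TY}. The next lemma shows that this choice is
immaterial, and allows us to use claspers.

\st{Lemma 1.4}{Given two systems of trivializations, each $A_k$-move of the first
system is realized in its ball by $A_k$-moves of the second.}

\pf{Proof} We use induction on $k$, the case $k=1$ being clear. Let $(T,S)$ be an
$A_k$-move of the first system. By the induction hypothesis and the proof of
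\cite[Proposition 2.1]{TY}, which applies in a ball, $S$ is isotopic to a band
sum of $T$ with links of type $k$ of the second system. We may keep the links and
bands away from a collar of $\partial B^3$ containing $\alpha_i\cup\beta_i$.

The arcs $\alpha_i$ and $\beta_i$ are isotopic in $B^3-T$, across the frontier of
a neighbourhood of $D_i$. In general position, this isotopy misses small balls
around the links and crosses the bands finitely many times. Each crossing is
realized by $A_{k+1}$-moves of the second system \cite[Lemma 2.2]{TY}.\fin

\head{2. Finite Type Invariants of String Links}

From now on $d=k-1$. A {\em tree} means a simple tree clasper \cite{H}, so that
surgery along a tree of degree $j$ is a $C_j$-move. For disjoint trees
$T_1,\dots,T_l$ on a spatial graph or tangle $x$, let $x_S$ be the result of
surgery along the $T_i$ with $i\in S$. Define the {\em bracket}
\[
[x;T_1,\dots,T_l]=\sum_{S\subset\{1,\dots,l\}}(-1)^{l-|S|}x_S .
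\]
Let $\cL=\cL(b)$ be the monoid of $b$-string links, and $\cL_j$ the submonoid of
$C_j$-trivial ones. We write $\gamma_j$ for the lower central series and $\Lie_j$
for the degree $j$ part of a free Lie ring. We use the following known facts.

\begin{itemize}
\item[(F1)] Surgery along a strict tree clasper of degree $j$, whose disk-leaves
may meet several strands, is realized by $C_j$-moves in its regular neighbourhood
\cite[Theorem 3.17]{H}.
\item[(F2)] Consider trees of degrees $i$ and $j$ in any 3-manifold. Sliding a
leaf of one over a leaf of the other, or passing an edge of one across an edge of
the other, changes the result of surgery by $C_{i+j}$-moves. Passing an edge of
the first across a strand changes it by $C_{i+1}$-moves
\cite[Propositions 4.4--4.6]{H}.
\item[(F3)] $\cL/C_K$ is a finitely generated nilpotent group in which
$[\cL_i,\cL_j]\subset\cL_{i+j}$ \cite[Section 5]{H}, \cite[Section 9]{G}. In
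particular, $\gamma_j$ of the pure braid group lies in $\cL_j$.
\item[(F4)] Let $j=j_1+\dots+j_l$. The difference made by a $C_j$-move is a
linear combination of brackets of trees of degrees $j_1,\dots,j_l$. Each such
bracket is a linear combination of $j$-singular embeddings
\cite[Theorem 1.1(1) and the following remark]{Y}.
\item[(F5)] The degree $i$ coefficients of the Magnus expansions of the
longitudes $\lambda_j$ of a string link are Vassiliev invariants of order $i$
\cite{BN}, \cite{Lin}.
\item[(F6)] Let $Z=\sum Z_j$ be the Kontsevich integral, with zero framing.
Surgery on the trivial string link along a tree gives $Z=1\pm D+\cdots$, where
$D$ is the corresponding Jacobi diagram \cite[Section 8.2]{H}. For $x\in\cL_j$,
the tree part of $Z_j(x)$ and the classes of the longitudes in $\Lie_j$ determine
each other: $\lambda_i$ is the sum of the brackets obtained by rooting the trees
at their legs on the $i$th strand \cite{HM}.
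\end{itemize}

We also use {\em telescoping}. Suppose that $x$ is modified in $l$ disjoint
regions, in the $i$th by a sequence of $C_{j_i}$-moves. Then the alternating sum
over all subsets of the regions is a combination of brackets of trees of degrees
$j_1,\dots,j_l$. By Lemma 1.4 and telescoping, an invariant has order $(n;k)$ if
and only if it kills all brackets of $n+1$ trees of degree $d$. By (F4), it is
then an $A_{(n+1)d}$-equivalence invariant.

Give a tree of degree $j\geq d$ the {\em weight} $\lfloor j/d\rfloor$. Let
$E_n\subset\Z\cL$ be spanned by the brackets of such trees with total weight at
least $n$. Fix $K\geq d$, and put $\Gamma=\cL_d/C_K$. Let $\Gamma_j$ be the image
of $\cL_{jd}$, so that $[\Gamma_i,\Gamma_j]\subset\Gamma_{i+j}$. Put
$J_0=\Z\Gamma$, and for $n\geq1$ let $J_n$ be spanned by the products
$(g_1-1)\cdots(g_l-1)$ with $g_i\in\Gamma_{j_i}$ and $\sum j_i\geq n$. The
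following is a weighted form of \cite[Proposition 6.10]{H}.

\st{Lemma 2.1}{Let $X$ be the $C_d$-equivalence class of a string link $x_0$. The
map $X\to\Gamma$, $x\mapsto xx_0^{-1}$, sends $E_n\cap\Z X$ into $J_n$.}

\pf{Proof} We show that $[x;T_1,\dots,T_l]$ maps into $J_w$, where $w$ is its
total weight. We use induction on $l$, and for fixed $l$ descending induction on
$\deg T_1$. The claim is clear if $l=0$ or $\deg T_1\geq K$.

Move $T_1$ into a top layer of $D^2\times I$ where $x$ is trivial and the other
trees are absent. This takes isotopies and finitely many of the operations in
(F2), which we apply in the complement of the trees not involved. Crossing a
strand changes the bracket by brackets in which $T_1$ has larger degree. An
operation involving $T_i$ matters only in the terms containing both $T_1$ and
$T_i$. It therefore changes the bracket by brackets in which these two trees are
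replaced by one of degree $\deg T_1+\deg T_i$. In both cases the total weight
does not drop, so the change maps into $J_w$ by induction.

At the end the bracket equals $(g-1)[x;T_2,\dots,T_l]$, where $g\in\Gamma_j$ and
$j$ is the weight of $T_1$. This maps into $J_w$.\fin

\st{Lemma 2.2}{$(1)$ $\Gamma\cap(1+J_{n+1})=\Gamma_{n+1}$ for $n=1,2$.

$(2)$ If $\Gamma_n=1$, then $\Gamma\cap(1+\Q J_n)$ is the torsion subgroup of
$\Gamma$, which is finite.

$(3)$ $\Gamma\cap(1+J_n)=1$ for all large $n$.}

\pf{Proof} For (1) see \cite[Lemma 2.7 and Proposition 2.8]{Ma}; the case $n=2$
is due to Hartl. For (2) see \cite[Theorem 4.1]{Ma}. Part (3) is also in
\cite[Section 4]{Ma}, and we recall the reason. Every nontrivial element of
$\Gamma$ survives in a finite $p$-group, in whose integral group ring the powers
of the augmentation ideal have zero intersection. Since the series $\Gamma_j$ is
finite, the groups $\Gamma\cap(1+J_n)$ have trivial intersection. By (2) they are
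eventually finite.\fin

\head{3. Tight Graphs and String Links}

Let $G$ be any connected graph, with first Betti number $b$. Let $e_1,\dots,e_b$
be the edges outside a spanning tree. Removing an open arc from the middle of
each $e_j$ leaves a tree $Y$ with $2b$ ends. Embed $Y$ properly in an equatorial
disk of a ball $B\subset S^3$. Identify the complementary ball with $D^2\times I$
so that the $j$th strand of a string link joins the two ends coming from $e_j$.
Each $x\in\cL(b)$ then gives an embedding $\hat x$ of $G$.

Root $Y$ at one of the ends coming from $e_1$. At a vertex $v$ of $G$ there are
$\deg v-1$ outgoing edges of $Y$, and each leads to a bundle of ends. Braiding
these bundles defines a homomorphism of pure braid groups
\[
\Pi=\prod_vP_{\deg v-1}\longrightarrow P_{2b-1}.
\]
Thus $\Pi$ acts on $\cL$, by inserting braids in a collar of $\partial B$.

\st{Lemma 3.1}{$(1)$ Every embedding of $G$ is isotopic to some $\hat x$. Every
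bracket of embeddings is the image of a combination of brackets of string links,
with trees of the same degrees.

$(2)$ $\hat x$ and $\hat y$ are isotopic if and only if $y\in\Pi x$.

$(3)$ $\hat x\sim_K\hat y$ if and only if $y\sim_K\pi x$ for some $\pi\in\Pi$.}

\pf{Proof} (1) Given $f$ and disjoint trees on it, shrink $f(Y)$ along itself
into a small ball disjoint from the trees. Do this by an isotopy supported in a
thin neighbourhood of $f(Y)$, and leave the trees in place. Their surgery links
are not met, so the results of surgery are unchanged. Their disk-leaves may now
meet several strands. Carry the small ball onto $B$, and apply (F1) and
telescoping.

(2) A homeomorphism of $B$ preserving its orientation and each edge of $Y$ can be
isotoped to preserve the meridian disks of the inner edges. On $\partial B$ it is
then a product of maps supported in the holed spheres around the vertices. These
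are generated by braidings of bundles and twists about meridians. The twist about
a meridian is the product of the full twists at the vertices beyond it. So the
resulting mapping classes of $\partial B$, relative to the $2b$ ends, come from
$\Pi$. Conversely, each element of $\Pi$ extends over $(B,Y)$.

If a homeomorphism of $S^3$ takes $\hat x$ to $\hat y$, uniqueness of regular
neighbourhoods allows us to assume that it preserves $B$. Alexander's trick in
the complementary ball now gives (2). Part (3) follows from (1) and (2).\fin

\medskip
The shrinking argument also shows that contracting a subtree of a graph preserves
$A_K$-equivalence.

Now let $G$ be tight. By a theorem of Barnette and Gr\"unbaum \cite{BG}, a simple
3-connected graph other than $K_4$ has an edge whose deletion leaves a
subdivision of a simple 3-connected graph. Deleting an edge of $K_4$ leaves a
$\theta$-graph. Hence there are subgraphs $G_1\subset\dots\subset G_b=G$ such that
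$G_1$ is a circle, $G_j$ is obtained from $G_{j-1}$ by adding an arc with
distinct ends $u_j,v_j$, and
\[
G_{j-1}-\{u_j,v_j\}\ \text{ is connected for } j\geq3. \tag{$*$}
\]
Choose $e_1$ in $G_1$ and $e_j$ in the $j$th arc. Draw $Y$ so that the outgoing
edges at each vertex appear in the order in which they were added.

Let $Q_j'$ be the free group of braids at $u_j$ in which the bundle of the $j$th
arc winds around the earlier bundles. Define $Q_j''$ likewise at $v_j$, and put
$Q_j=Q'_j\times Q''_j$. By Artin combing, $\Pi=Q_b\cdots Q_2$. The product of the
full twists at all vertices is the full twist in $P_{2b-1}$. It acts trivially,
and its component in $Q_2''\cong\Z$ is a generator. We may therefore redefine
$Q_2=Q_2'$, and we still have $\Pi x=Q_b\cdots Q_2x$ for every $x$.

\st{Lemma 3.2}{For $2\leq j\leq b$ and $i\geq1$, there is a Vassiliev invariant
$\mu_{j,i}:\cL\to\gamma_iQ_j/\gamma_{i+1}Q_j$ of order $i$ such that
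\[
\mu_{j,i}(\pi x)=\begin{cases}
\mu_{j,i}(x)+[\pi]&\text{if }\pi\in\gamma_iQ_j,\\
\mu_{j,i}(x)&\text{if }\pi\in Q_l,\ l>j.\end{cases}
\]}

\pf{Proof} Let $\lambda$ be the longitude of the $j$th strand in the complement
of the first $j-1$ strands. The degree $i$ part of its Magnus expansion lies in
$H^{\otimes i}$, where
\[
H=H_1(S^3-\hat x(G_{j-1}))\cong H^1(G_{j-1}).
\]
For $l>j$, the group $Q_l$ does not change the first $j$ strands, so it does not
change $\lambda$.

After deleting the later strands, $Q_j'$ and $Q_j''$ push the two endpoints of
the $j$th strand along loops. So they multiply $\lambda$ on its two sides. The
generators of these groups map in $H$, up to sign, to the meridians of the
outgoing edges of $G_{j-1}$ at $u_j$ and $v_j$.

These meridians are part of a basis of $H$. This is clear for $j=2$, where only
one meridian occurs. For $j\geq3$, $(*)$ gives a cycle that passes through $u_j$
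along the incoming edge and any prescribed outgoing edge, and avoids $v_j$. The
same holds with $u_j$ and $v_j$ exchanged, and these cycles are dual to the
meridians.

Consequently $\pi\in\gamma_iQ_j$ changes the degree $i$ part of $\lambda$ by
$\iota[\pi]$, where $\iota:\gamma_iQ_j/\gamma_{i+1}Q_j\to H^{\otimes i}$ is
independent of $x$. The map $\iota$ is split injective, because a free Lie ring
is a direct summand of the tensor ring. Compose the degree $i$ part of $\lambda$
with a left inverse of $\iota$, and use (F5).\fin

\st{Lemma 3.3}{Let $\pi\in\gamma_i\Pi$, and let $t:\cL\to\Z$ be a Vassiliev
invariant of order $i$. For all $d$ and $n$, the map $x\mapsto\pi^{t(x)}x$ sends
$E_n$ into $E_n$.}

\pf{Proof} Take a bracket $[x;T_1,\dots,T_l]$ of total weight at least $n$, and
put $w=\lfloor i/d\rfloor$. For $U\subset\{1,\dots,l\}$, let $t_U$ be the value of
$t$ on the bracket of the trees indexed by $U$. Then
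$t(x_S)=\sum_{U\subset S}t_U$. By (F4), $t_U=0$ unless these trees have total
weight at most $w$. Expand
\[
\pi^{t(x_S)}=\pi^{t_\emptyset}\prod_{\emptyset\neq U\subset S}
\bigl(1+(\pi^{t_U}-1)\bigr).
\]
The image of the bracket becomes a sum of terms
\[
\pi^{t_\emptyset}\prod_{U\in\mathcal U}(\pi^{t_U}-1)\cdot[x_V;T_r\ (r\notin V)],
\]
where $\mathcal U$ is a family of nonempty sets with $t_U\neq0$, and
$V=\bigcup\mathcal U$. The last bracket has weight at least $n-w|\mathcal U|$.
Each $\pi^{t_U}$ is $C_i$-trivial in its own layer of the collar, so by
telescoping each factor $\pi^{t_U}-1$ adds weight $w$. Thus every term lies in
$E_n$.\fin

\st{Proposition 3.4}{Let $G$ be tight and $K\geq2$. There is a map
$\nu:\cL\to\cL$ such that

$(\mathrm a)$ $\nu(x)\in\Pi x$,

$(\mathrm b)$ $\nu(E_n)\subset E_n$ for all $d$ and $n$, and

$(\mathrm c)$ $\nu(\pi x)\sim_K\nu(x)$ for all $\pi\in\Pi$.}

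\pf{Proof} Go through the pairs $(j,i)$ with $2\leq j\leq b$ and $1\leq i<K$ in
lexicographic order. For each pair, choose elements $\pi_r\in\gamma_iQ_j$
representing a basis of $\gamma_iQ_j/\gamma_{i+1}Q_j$, and let $t_r$ be the
corresponding coordinates of $\mu_{j,i}$. Apply the maps
$x\mapsto\pi_r^{-t_r(x)}x$ one after another. By Lemma 3.2 this makes $\mu_{j,i}$
zero and does not disturb the earlier invariants. Let $\nu$ be the composite of
all these maps. Then (a) is clear, and (b) follows from Lemma 3.3.

For (c), suppose that all $\mu_{j,i}$ with $i<K$ vanish on $y$ and on
$y'=\pi_b\cdots\pi_2y$, where $\pi_j\in Q_j$. We show by induction on $j$ that
$\pi_j\in\gamma_KQ_j$. By the induction hypothesis and (F3),
$z=\pi_{j-1}\cdots\pi_2y$ is $C_K$-equivalent to $y$, so $\mu_{j,i}(z)=0$ for
$i<K$. If $\pi_j\in\gamma_iQ_j$ with $i<K$, then
\[
0=\mu_{j,i}(y')=\mu_{j,i}(\pi_jz)=[\pi_j],
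\]
so $\pi_j\in\gamma_{i+1}Q_j$. This completes the induction, and $y'\sim_Ky$
follows.\fin

\medskip
By (b) with $n=1$, the map $\nu$ preserves $C_j$-equivalence for every $j$. By
Lemma 3.1, it induces an injection, also denoted by $\nu$, from the
$A_K$-equivalence classes of embeddings of $G$ into $\cL/C_K$.

\pf{Proof of Theorem 1.1} The `only if' part of (1) was noted in Section 2, and
that of (2) is trivial. For the converses, put $K=(n+1)d$ in case (1). On the
$A_d$-equivalence class of $f$, define
\[
\varphi(h)=\nu(h)\nu(f)^{-1}\in\Z\Gamma/J_{n+1}.
\]
This is an $A_K$-equivalence invariant. A bracket of $n+1$ trees of degree $d$
lifts to $E_{n+1}$ by Lemma 3.1, stays there under $\nu$, and maps into $J_{n+1}$
by Lemma 2.1. So $\varphi$ has order $(n;k)$.

If $\varphi(g)=\varphi(f)$, then $\nu(g)\nu(f)^{-1}\in\Gamma\cap(1+J_{n+1})$. By
Lemma 2.2 this group is trivial in case (1), and also in case (2) once $n$ is
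large. Hence $\nu(g)=\nu(f)$, and $f\sim_Kg$.\fin

\pf{Remark} In (2), $n$ depends on $G$ only through Lemma 2.2(3). A uniform bound
for dimension subgroups, as in Plotkin's conjectures (see \cite{P}), removes this
dependence.

\head{4. Graphs That Are Not Tight}

In this section $d\geq5$, $n\geq1$ and $K=(n+1)d$. We shall choose an embedding
$h$ of $G$ and a box $D^2\times I$ that meets it in $r$ vertical strands. For
$y\in\cL(r)$, let $\Phi(y)$ be the embedding obtained by inserting $y$ in the
box. We regard $\Phi$ as a map from $\cL(r)/C_K$ to $A_K$-equivalence classes.

\st{Lemma 4.1}{Let $\omega\in\cL_j/C_K$ with $j\leq3$, let $\sigma\in\cL_d/C_K$,
and put $\delta=[\omega,\sigma]$. Assume that

$(\mathrm i)$ $\Phi(\omega y\omega^{-1})=\Phi(y)$ for all $y$, and

$(\mathrm{ii})$ there is an integer $\kappa\neq0$ such that, for $a>0$,
$\Phi(\sigma^a\delta^c)\sim_{d+j+1}\Phi(\sigma^a)$ implies $a\mid\kappa c$.

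\noindent Then there are $f,g\sim_dh$ with the same invariants of order $(n;k)$
such that $f\not\sim_{d+j+1}g$.}

\pf{Proof} Let $N$ be the free nilpotent group of class $K$ on $\omega$ and
$\sigma$, and let $W$ be the normal closure of $\sigma$ in $N$. Let $\psi$ be the
function on $W$ obtained by composing $\Phi$ with the universal invariant of
order $(n;k)$ on the class of $h$. By telescoping, $\psi$ kills the $(n+1)$st
power of the augmentation ideal of $W$. Hence its values generate a finitely
generated group $M$, and $\psi\otimes\Q$ extends to a polynomial function on the
Mal'cev completion of $W$.

For $y\in W$, the value of this function at $\omega^ty\omega^{-t}$ is a
polynomial in $t\in\Q$. By (i) it is constant on $\Z$, hence constant. Fix an
integer $p>|\kappa|$, and put $z=\omega^{1/p}\sigma\omega^{-1/p}$. Some power
$z^q$ lies in $W$, and we may take $q>0$ divisible by $p$. The function
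\[
s\longmapsto\psi(z^{qs})-\psi(\sigma^{qs})
\]
on $\Z$ is polynomial, vanishes at $0$, and takes values in the finite torsion
subgroup of $M$. It is therefore periodic, and so it vanishes at some $s>0$.

Put $a=qs$, $f=\Phi(\sigma^a)$ and $g=\Phi(z^a)$. These have the same invariants
of order $(n;k)$. Modulo $\gamma_3N$ we have $z^a=\sigma^a\delta^{a/p}$, and
$\gamma_3N$ maps into $\cL_{d+j+1}$. So $f\sim_{d+j+1}g$ would imply
$p\mid\kappa$ by (ii), which is impossible.\fin

\medskip
Suppress the vertices of degree two. A connected graph that has no cut point and
is not tight has two parallel edges or a separating pair of vertices. So a graph
that is not tight is of one of the following kinds.

\begin{itemize}
\item[(A)] $G$ is connected, has no cut point, and is a union $G'\cup G''$ of two
subgraphs that contain cycles and meet in two points.
\item[(B)] $G$ is a union $G'\cup G''$ of two connected subgraphs that contain
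cycles and meet in one point.
\item[(C)] $G$ is a disjoint union $G'\cup G''$, where $G'$ is connected and $G''$
has first Betti number at least two.
\item[(D)] $G$ is a disjoint union of two circles.
\end{itemize}

Take disjoint disks $D',D''$ in $D^2\subset S^2$. In cases (A) and (B), regard
$S^3$ as the suspension of $S^2$. Embed $G'$ and $G''$ in the suspensions of $D'$
and $D''$, with their common points at the poles, and take the box at the
equator. In case (C), embed them in $D'\times S^1$ and $D''\times S^1$, inside a
standard solid torus $D^2\times S^1$, and take the box to be a short segment of
that solid torus.

In these three cases, let $\omega$ be the full twist of the strands in $D''$. A
copy of $\omega$ above or below the box is removed by the cone of a Dehn twist in
cases (A) and (B). In case (C) it slides around $D''\times S^1$. So (i) holds.

In each case we specify below a subgraph $G_0$ on which $h$ is standard. The rest
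of $G$ is embedded arbitrarily, subject to the conditions above. Among the
strands of $G_0$, those in $D''$ are numbered $1,2$, and those in $D'$ are
numbered $3$ or $3,4$. Let $m_i$ denote the meridians.

A {\em comb} is a tree whose trivalent vertices lie on a path. Let $\tau_5$ be
obtained by surgery along a comb of degree five, with its two end leaves on
strand $3$ and its four other leaves on strand $2$. We place it in a cylinder
that contains only these two strands. Define
\[
\tau_{j+1}=[\omega,\tau_j]\in\cL_{j+1}/C_K,\qquad\sigma=\tau_d,\qquad
\delta=\tau_{d+1}.
\]

\st{Lemma 4.2}{Delete all strands except $1,2,3$, and let $\bar\lambda_i$ be the
longitude of strand $i$ in the complement of the other two, modulo
$\gamma_{d+2}$. Then $\bar\lambda_3(\delta)=1$, while $\bar\lambda_1(\delta)$ and
the full longitude $\lambda_3(\delta)$ are nonzero in $\Lie_{d+1}$.}

\pf{Proof} Each $\bar\lambda_i$ is a crossed homomorphism. Since $\bar\lambda_3$
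is trivial on $\omega$ and $\tau_5$, it is trivial on $\delta$.

By (F6), the leading term of $\lambda_2(\tau_5)$ is, up to sign,
\[
\ell=2[m_3,\ad_{m_2}^3m_3]-2[\ad_{m_2}m_3,\ad_{m_2}^2m_3]\neq0 .
\]
We have $\bar\lambda_1(\omega)=m_2^{\pm1}$ and $\bar\lambda_1(\tau_5)=1$, and
$\tau_5$ conjugates $m_2$ by $\lambda_2(\tau_5)$. So $\bar\lambda_1(\tau_6)$ has
leading term $\pm[m_2,\ell]$. Deleting strand $1$ kills $\omega$ and all $\tau_j$
with $j\geq6$, so $\bar\lambda_1$ is a homomorphism on the group they generate.
Hence $\bar\lambda_1(\delta)=\pm\ad_{m_2}^{d-4}\ell\neq0$. This element involves
$m_3$, so $\lambda_3(\delta)\neq0$ by the cyclic symmetry of the first
nonvanishing Milnor invariants \cite{Mi}.\fin

\pf{Proof of Theorem 1.2} We verify (ii) of Lemma 4.1 with $j=1$ in cases (A),
(B) and (C), and then treat (D). In the first three cases, assume
$\Phi(\sigma^a\delta^c)\sim_{d+2}\Phi(\sigma^a)$.

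\pf{Case $(\mathrm A)$} Since $G$ has no cut point, each of $G'$ and $G''$
contains a path between the poles together with a second arc joining two distinct
points of this path. Let $G_0$ be the union of these paths and arcs. Embed it
monotonically, with both bigons crossing the box.

Contracting the parts above and below the box gives the graph with two vertices
and four parallel edges. Take the fourth edge as its spanning tree. Then $\Pi$
acts on $\cL(3)$ by left and right multiplication with pure braids. By Lemma 3.1,
$\sigma^a\delta^c\sim_{d+2}\beta\sigma^a\beta'$ for some $\beta,\beta'\in P_3$. In
the central subgroup $V=\cL_{d+1}/C_{d+2}$ this reads
\[
\delta^c\,[\beta,\sigma]^{-a}=\beta\beta' .
\]

Let $V_0\subset V$ be the subgroup of classes represented by pure braids. Suppose
that a pure braid represents $\delta^s$. Its first two strands have linking
number zero, so it lies in the free group in which only the third strand moves,
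and there it is given by $\bar\lambda_3$. By Lemma 4.2 it lies in
$\gamma_{d+2}P_3$. Thus $\delta^s$ is trivial in $V$, and $s=0$ because
$\bar\lambda_1(\delta)\neq0$.

So $\delta$ has infinite order in the finitely generated abelian group $V/V_0$.
Choose $\chi:V/V_0\to\Z$ with $\kappa=\chi(\delta)\neq0$. Then
$\kappa c=a\,\chi([\beta,\sigma])$.

\pf{Case $(\mathrm B)$} Let $G_0$ consist of a cycle in each of $G',G''$, and
paths from these cycles to the common pole, which we take to be the upper one.
Embed it so that the part below the box is a tangle $x_0$ of two trivial cups,
joining strands $1,2$ and strands $3,4$. Contracting a spanning tree above the
box gives a bouquet of two circles. For $y\in\cL(4)$ we regard $yx_0$ as a
2-string link, with $x_0$ the trivial one. By Lemma 3.1,
$\sigma^a\delta^cx_0\sim_{d+2}\pi\sigma^ax_0$ for some $\pi\in\Pi$.

Let $\rho$ be the half-turn of $D^2\times I$ that exchanges the two strands. On
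the sphere with four marked points, $\rho$ preserves every essential curve up to
isotopy. So it commutes with all Dehn twists, and hence with $\Pi$. This is the
familiar symmetry of rational tangles, and it gives $\rho\pi x_0=\pi x_0$.

Evaluate $Z$ in $U\otimes U$, where $U$ is the enveloping algebra of
$\mathfrak{sl}_2(\Q)$ with its usual filtration $U_i$. Put
$\zeta_j=Z_j(\tau_jx_0)$. By (F6), $\zeta_5\in U_4\otimes U_2$. Its symbol is a
nonzero multiple of
\[
\langle X_1,X_1\rangle\bigl(\langle X_1,X_1\rangle\langle X_2,X_2\rangle
-\langle X_1,X_2\rangle^2\bigr),\qquad X_1,X_2\in\mathfrak{sl}_2 .
\]
Since $\omega x_0=x_0$, we have
$(\omega-1)(\tau_j-1)x_0=(\tau_{j+1}-1)\tau_jx_0$, on which $Z_{j+1}$ takes the
value $\zeta_{j+1}$ by (F4). The factor $\omega-1$ is a crossing change. It adds a
chord between the two ends of the first arc, and restoring the zero framing
subtracts an isolated chord. With dual bases $e_\alpha,e^\alpha$ acting on the
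first factor, this gives
\[
\zeta_{j+1}=\pm\sum_\alpha(e_\alpha\zeta_je^\alpha-e_\alpha e^\alpha\zeta_j)
=\mp\tfrac12\,\Omega\zeta_j,\qquad
\Omega=\sum_\alpha\ad_{e_\alpha}\ad_{e^\alpha}.
\]

The Casimir operator $\Omega$ is semisimple, and its kernel consists of the
invariant elements. The symbol above is not invariant under the action on $X_1$
alone. So $\zeta_{d+1}\in U_4\otimes U_2$ has a nonzero symbol of bidegree
$(4,2)$. In particular, it is not symmetric under exchange of the two factors.
Hence there is a linear functional $\chi$ on $U\otimes U$ such that
\[
\eta(x)=\chi Z_{d+1}(x)-\chi Z_{d+1}(\rho x)
\]
satisfies $\kappa=\eta(\delta x_0)\neq0$. The values of a Vassiliev invariant of
string links generate a finitely generated group, so after scaling we may take
$\eta$ to be integer-valued.

Now $\eta(x_0)=\eta(\pi x_0)=0$, and $\eta$ has order $d+1<2d$. So $\eta(yx_0)$
and $\eta(\pi yx_0)$ are additive in $y\in\cL_d$. We conclude that
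$\kappa c=a\,(\eta(\pi\sigma x_0)-\eta(\sigma x_0))$.

\pf{Case $(\mathrm C)$} Let $G_0$ consist of a cycle $O\subset G'$, a spanning
forest of $G''$, and two further edges of $G''$. Embed $O$ as the core of
$D'\times S^1$. Put the forest in a thin layer away from the box, and let the two
edges run around $D''\times S^1$ as parallel longitudes. We arrange that a regular
neighbourhood of $\Phi(y)(G_0)$ contains the closure of the 3-string link $y$.

Let $\Lambda$ be the group of the complement of $\Phi(y)(G_0)$. Consider the
property that, modulo $\gamma_{d+2}\Lambda$, the longitude of $O$ is the $a$th
power of an element of $\gamma_d\Lambda$. A $C_{d+2}$-move inserts a string link
whose longitudes lie in $\gamma_{d+2}$. By van Kampen's theorem, it preserves
this property.

Let $F$ be free on $m_1,m_2,m_3$. For string links in $\cL_d$, the longitudes are
additive in the abelian group $R=\gamma_dF/\gamma_{d+2}F$. So the property holds
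for $y=\sigma^a$, and therefore for $y=\sigma^a\delta^c$. It then also holds in
the group of the closure of $\sigma^a\delta^c$. Modulo $\gamma_{d+2}$, this group
is the quotient of $F$ by the commutators $[m_i,\lambda_i]$ \cite{Mi}, and these
lie in $aR$. Hence
\[
a\lambda_3(\sigma)+c\lambda_3(\delta)\in aR .
\]
Since $R$ is free abelian and $\lambda_3(\delta)\neq0$ by Lemma 4.2, we may take
for $\kappa$ any nonzero coordinate of $\lambda_3(\delta)$.

\pf{Case $(\mathrm D)$} First let $d$ be odd. Let $\Phi(y)$ be the plat closure of
$y\in\cL(4)$, with cups $x_0$ as in case (B) and the corresponding caps. We
construct $\omega$ from a diagram.

Let $\xi$ be the comb diagram of degree three whose two middle legs lie on strand
$3$, symmetrized, with one end leg on strand $2$ and the other end leg doubled
over strands $1$ and $2$. If the doubled leg is placed lowest, $\xi$ kills the
cups. If it is placed highest, $\xi$ kills the caps. By the STU relation, the two
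placements differ by a wheel with three legs, two of which are symmetrized. This
wheel is zero by antisymmetry. So $\xi$ kills both the cups and the caps.

Trees span the connected diagrams. So by (F6) there is a string link $\omega$
with $Z(\omega)=\exp(q\xi)$ in degrees less than $K$, for some integer $q>0$. Here
we use the parenthesization $((12)(34))$. All the tangles $\omega^ix_0$ have the
same rational Vassiliev invariants of order less than $K$. By Lemmas 2.1 and
2.2(2), applied with $d=1$, they fall into finitely many $C_K$-equivalence
classes. Thus a power of $\omega$ fixes the class of the cups, and the same holds
for the caps. Replacing $\omega$ by a power, we may assume that (i) holds and, by
Lemma 2.2(2) again, that $\omega\in\cL_3$.

Let $\sigma$ be given by a comb of degree $d$, with its end leaves on strand $2$
and its $d-1$ other leaves on strand $3$. The lowest term of $Z(\delta x_0)-Z(x_0)$
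is obtained by grafting the doubled leg of $\xi$ onto each end leg of this comb.
Its tree part is a nonzero multiple of
\[
\bigl\langle X_1,[\ad_{X_2}^2X_1,\ad_{X_2}^{d-1}X_1]\bigr\rangle .
\]
Evaluate this in $\mathfrak{sl}_3$. Take for $X_1$ the sum of root vectors for
three roots with sum zero, and for $X_2$ a Cartan element on which these roots
take the values $1,2,-3$. The result is a nonzero multiple of the determinant with
rows $(1,1,1)$, $(1,4,9)$ and $(1,2^{d-1},3^{d-1})$. This is nonzero because
$d-1\geq4$.

So $\delta x_0\in\cL_{d+3}$ has a Milnor invariant $\kappa\neq0$ of length $d+4$.
Milnor invariants of length at most $d+4$ are additive on $\cL_d$, since
$d+3<2d$. Hence those of smaller length are divisible by $a$, both for
$\sigma^ax_0$ and for $\sigma^a\delta^cx_0$. The invariants of length $d+4$ of the
closures are then defined modulo $a$ \cite{Mi}, and they are preserved by
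$C_{d+4}$-moves \cite[Theorem 7.2]{H}. This gives (ii) with $j=3$, and Lemma 4.1
yields $f\not\sim_{k+3}g$.

If $d$ is even, use the embeddings just constructed for $k+1$. An invariant of
order $(n;k)$ restricts to one of order $(n;k+1)$, so they have the required
properties, with $f\not\sim_{k+4}g$.\fin

\head{5. Tight Graphs and Vassiliev Invariants}

The Goussarov--Habiro conjecture \cite[Conjecture 6.13]{H} asserts condition (i)
below for every $k$.

\st{Proposition 5.1}{For $k\geq2$, the following conditions are equivalent.

$(\mathrm i)$ String links with the same Vassiliev invariants of order less than
$k$ are $C_k$-equivalent.

$(\mathrm{ii})$ Embeddings of a tight graph with the same Vassiliev invariants of
order less than $k$ are $A_k$-equivalent.}

\pf{Proof} Use Proposition 3.4 with $d=1$ and $K=k$. Composition with $\nu$ turns
a Vassiliev invariant of string links of order less than $k$ into one of spatial
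graphs. Since $\nu$ is injective on $A_k$-equivalence classes, (i) implies (ii).

Assume (ii), and let $x,y\in\cL(b)$ have the same invariants of order less than
$k$. After adding trivial strands we may assume $b\geq3$. Take a trivalent simple
3-connected graph with first Betti number $b$. By (ii) we have
$\hat x\sim_k\hat y$, so $\nu(x)\sim_k\nu(y)$. For a trivalent graph $\Pi$ is
abelian, so only the invariants $\mu_{j,1}$ enter into $\nu$. Thus $\nu(x)=\pi x$,
where $\pi$ depends only on the linking numbers of $x$. The same $\pi$ serves for
$y$, and so $x\sim_ky$.\fin

\medskip
Meilhan and Yasuhara \cite{MY} proved (i) for $k\leq5$. Hence (ii) holds for every
tight graph when $k\leq5$.

\end{document}
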